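\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{subsection}
\newcommand\cu{\underline{C}}
\newcommand\cp{\mathcal{P}}
\newcommand\cq{\mathcal{Q}}
\newcommand\cg{\mathcal{G}}
\newcommand\LL{\mathcal{L}}
\newcommand\RR{\mathcal{R}}
\newcommand\obj{\operatorname{Obj}}
\newcommand\co{\operatorname{Cone}}
\newcommand\cl{^{\operatorname{cl}}}
\newcommand\al{\alpha}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}

\begin{document}
\title{On generating smashing weight structures without negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
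Bondarko and Sosnilo attached a smashing weight structure to every class of objects that satisfies a strong negativity condition. We remove negativity for sets of objects in well generated triangulated categories: a set $\cp$ generates a smashing weight structure if and only if the right orthogonal to its negative shifts is closed under coproducts. No enhancement is assumed. In a general triangulated category with coproducts the same criterion holds for generating sets of small objects that have no extensions of degree at least two, and smallness cannot be omitted. We also reduce the negativity condition itself to a test on countable coproducts of finite extensions, and show that the obvious simpler tests fail.
\end{abstract}

\tableofcontents

\section*{Introduction}

The subject of this paper is the construction of weight structures from prescribed generators. A class $\cp$ of objects of a triangulated category $\cu$ is said to {\it generate} a weight structure $w$ if $\cu_{w\ge 0}$ equals
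$$\RR_0=\{M\in\obj\cu:\ \cu(P[i],M)=0\text{ for all }P\in\cp,\ i<0\}.$$
One calls $w$ {\it smashing} if $\cu_{w\ge0}$ is closed under coproducts.

Two conditions are known to produce smashing weight structures in abstract triangulated categories. The main theorem of Bondarko and Sosnilo \cite[Theorem 2.2.1, Corollary 2.3.1]{bs} gives one on the localizing subcategory generated by $\cp$ whenever $\cp$ is {\it class-negative}. This means that there are no non-zero morphisms from $\cp$ into the closure of $\cup_{i>0}\cp[i]$ under extensions and coproducts. The other condition is that $\cp$ is a {\it perfect} set \cite{bperf}; the case of compact objects is due to Pauksztello \cite{pauk}.

For either conclusion it is clearly necessary that $\RR_0$ be closed under coproducts. Our Theorem \ref{tmain} says that {\it for a set of objects in a well generated category this necessary condition is sufficient}. So neither negativity nor perfectness is required. In particular, a $t$-structure on a well generated category has a left adjacent weight structure exactly when its aisle is the right orthogonal of a set. The theorem also treats arbitrary categories with coproducts. There it covers all class-negative sets and also permits extensions of degree one, at the cost of a smallness assumption that turns out to be indispensable.

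For presentable stable $\infty$-categories, Nikolaus and P\"utzst\"uck \cite[Theorem 6.3]{np} have proved that every set generates a weight structure. Thus our existence theorem adds nothing for categories with such an enhancement. Its point is that it holds in the setting of \cite{bs}, where transfinite homotopy colimits are not available; Neeman's theorem \cite{nt} plays the same role for $t$-structures. We replace a transfinite composition by the cone of a single triangular matrix between two coproducts. This lets us turn decompositions whose halves overlap in one weight into genuine weight decompositions. We do not know whether {\it every} set in a well generated category generates a (possibly non-smashing) weight structure; Proposition \ref{ptwo} is a partial result.

We also improve \cite[Theorem 2.2.1]{bs} in its full generality, that is, for classes of objects and coproducts of less than $\al$ objects. Remark 2.2.2(4) of that paper expresses doubt that its $\al$-negativity hypothesis admits a simple criterion. We show that the transfinite closure in this hypothesis can be replaced by one step. On the other hand, the vanishing of all positive degree morphisms from $\cp$ to coproducts of its elements does not guarantee any weight structure with $\cp$ in its heart.

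The paper is arranged as follows. In \S\ref{sprel} we fix notation and list the results that we quote. In \S\ref{smain} we prove the main theorem and compare it with earlier work. The test for $\al$-negativity is in \S\ref{sneg}. Lastly, \S\ref{ssuppl} contains counterexamples and a construction of non-smashing weight structures.

\section{Preliminaries}\label{sprel}

Categorical conventions are collected in \S\ref{sconv}, and those on weight structures in \S\ref{sws}. We mostly follow \cite{bs}.

\subsection{Notation and standard facts}\label{sconv}

\begin{itemize}
\item Categories are locally small; $\cu$ and $\cu'$ are triangulated; $\al$ and $\kappa$ are infinite regular cardinals.

\item For classes of objects we write $A\perp B$ if all morphisms from elements of $A$ to elements of $B$ vanish; $A^\perp$ and ${}^\perp A$ are the corresponding orthogonals. The class $A\star B$ consists of all $M$ that fit into a distinguished triangle $X\to M\to Y\to X[1]$ with $X\in A$ and $Y\in B$. The operation $\star$ is associative. We usually omit the last arrow of a triangle.

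\item A category is {\it smashing} (resp. {\it $\al$-smashing}) if it has all small coproducts (resp. coproducts of less than $\al$ objects). The same words are applied to classes closed under these coproducts. We write $[A]\cl$ (resp. $[A]^\al$) for the smallest extension-closed smashing (resp. $\al$-smashing) class containing $A$. For $A=\cup_{i\in\z}\cp[i]$ this gives the triangulated subcategory $\langle\cp\rangle\cl$ (resp. $\langle\cp\rangle^\al$).

\item An object is {\it $\kappa$-small} if each morphism from it into a coproduct factors through a subcoproduct of less than $\kappa$ terms. It is {\it small} if it is $\kappa$-small for some $\kappa$.

\item A morphism $f$ is {\it $\cq$-null} if $\cu(Q,f)=0$ for all $Q\in\cq$. If $\cq$ is a set then the {\it universal $\cq$-morphism} into $X$ is the obvious morphism $\coprod_{Q\in\cq,\ Q\to X}Q\to X$.

\item An {\it $A$-preenvelope} of $M$ is a morphism $M\to X$ with $X\in A$ through which all morphisms from $M$ into elements of $A$ factor. The class $A$ is {\it preenveloping} if every object has one.

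\item The {\it homotopy colimit} of a sequence $X_0\to X_1\to\cdots$ is a cone of the endomorphism $1-\mathrm{shift}$ of $\coprod X_n$. If the sequence is constant from $X_n$ on then the structure morphism from $X_n$ into the homotopy colimit is invertible.
\end{itemize}

\begin{pr}\label{pfacts}
1. If $A$ and $B$ are smashing (resp. $\al$-smashing) then so is $A\star B$. If they are extension-closed and $A\perp B[1]$ then $A\star B$ is extension-closed.

2. Any commutative square extends to a $3\times 3$ diagram whose rows and columns are distinguished triangles.

3. Let $\cu$ be well generated. Then $\cu$ has products and all its objects are small. Moreover, each set of objects lies in a set $\cg$ such that coproducts of $\cg$-null morphisms are $\cg$-null.

4. Let $\cp$ be a set of objects of a well generated category $\cu'$. Then $\cu=\langle\cp\rangle\cl$ is well generated and $\obj\cu'=\obj\cu\star(\obj\cu)^\perp$.
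\end{pr}
\begin{proof}
For assertions 1, 2 and 4 see \cite[Proposition 2.1.1]{bs}, \cite[Proposition 1.1.11]{bbd} and \cite[Theorem 7.2.1]{kloc}, respectively. For assertion 3 see \cite[Propositions 8.4.2 and 8.4.6]{nbook} and \cite{kwg}; one takes for $\cg$ a set representing all $\kappa$-compact objects, with $\kappa$ large.
\end{proof}

\subsection{Weight structures and their generators}\label{sws}

A {\it weight structure} $w$ on $\cu$ is a couple of retraction-closed classes such that $\cu_{w\le0}\subset\cu_{w\le0}[1]$, $\cu_{w\ge0}[1]\subset\cu_{w\ge0}$, $\cu_{w\le0}\perp\cu_{w\ge0}[1]$, and $\obj\cu=\cu_{w\le0}\star\cu_{w\ge0}[1]$. We put $\cu_{w\le n}=\cu_{w\le0}[n]$ and $\cu_{w\ge n}=\cu_{w\ge0}[n]$. The classes $\cu_{w\le n-1}$ and $\cu_{w\ge n}$ are the orthogonals of each other, and each $M$ fits into a (non-unique) triangle $w_{\le n-1}M\to M\to w_{\ge n}M$ with outer terms in these classes. The {\it heart} of $w$ is $\cu_{w\le0}\cap\cu_{w\ge0}$.

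\begin{defi}\label{dlr}
For $\cp\subset\obj\cu$ and $n\in\z$ we set
$$\RR_n=(\cup_{i<n}\cp[i])^\perp,\qquad \LL_n={}^\perp\RR_{n+1}.$$
\end{defi}

\begin{rema}\label{rlr}
The following immediate observations will be used freely. The classes $\RR_n=\RR_0[n]$ decrease and the classes $\LL_n=\LL_0[n]$ increase with $n$. All of them are closed under extensions and retracts. Moreover, $\LL_n$ is closed under coproducts, whereas $\RR_n$ is closed under products and cones. We have $\cp\subset\LL_0$ and $\RR_1=\RR_0\cap\cp^\perp$.

Hence $\cp$ generates a weight structure if and only if $\obj\cu=\LL_0\star\RR_1$, and this weight structure is then $(\LL_0,\RR_0)$.
\end{rema}

A class $\cp$ is {\it $\al$-negative} if $\cp\perp[\cup_{i>0}\cp[i]]^\al$; for $\al=\aleph_1$ one says {\it countably negative}. It is {\it class-negative} if $\cp\perp[\cup_{i>0}\cp[i]]\cl$. Here is the result that we are going to extend.

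\begin{theo}[{\cite[Theorem 2.2.1, Corollary 2.3.1]{bs}}]\label{tbs}
Let $\al>\aleph_0$ and let $\cp$ be an $\al$-negative class in an $\al$-smashing category. Then $([\cup_{i\le0}\cp[i]]^\al,[\cup_{i\ge0}\cp[i]]^\al)$ is a weight structure on $\langle\cp\rangle^\al$. It is generated by $\cp$, and its heart consists of the retracts of coproducts of less than $\al$ elements of $\cp$. The same holds for class-negative classes and all small coproducts; the weight structure is then said to be {\it class-generated} by $\cp$.
\end{theo}

\section{On smashing weight structures generated by sets}\label{smain}

In \S\ref{slem} we prove four auxiliary statements. They are combined in \S\ref{sthm} to give the main theorem. All categories in this section are smashing.

\subsection{Long telescopes and preenvelopes}\label{slem}

We begin with a version of Eklof's lemma on transfinite extensions (cf. \cite{et}) that makes sense in any triangulated category.

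\begin{lem}\label{leklof}
Let $d:\coprod_{\gamma<\kappa}X_\gamma\to\coprod_{\gamma<\kappa}Y_\gamma$ be a morphism whose restriction to each $X_\gamma$ is the sum of morphisms $g_\gamma:X_\gamma\to Y_\gamma$ and $a_\gamma:X_\gamma\to\coprod_{\beta<\gamma}Y_\beta$. If $\co(g_\gamma)\perp Z$ for all $\gamma$ then $\co(d)\perp Z$.
\end{lem}
\begin{proof}
For any $f$ we have $\co(f)\perp Z$ if and only if $\cu(f,Z)$ is injective and $\cu(f,Z[-1])$ is surjective. For any object $W$ the homomorphism
$$\cu(d,W):\prod_\gamma\cu(Y_\gamma,W)\to\prod_\gamma\cu(X_\gamma,W)$$
sends $(y_\gamma)$ to $(y_\gamma g_\gamma+y_{<\gamma}a_\gamma)$, where $y_{<\gamma}$ has components $y_\beta$, $\beta<\gamma$.

Take $W=Z$. If $\gamma$ is the least index with $y_\gamma\neq0$ then the $\gamma$-th component of the image is $y_\gamma g_\gamma\ne0$. This gives injectivity. For $W=Z[-1]$ and a given family $(x_\gamma)$ the equations $y_\gamma g_\gamma=x_\gamma-y_{<\gamma}a_\gamma$ can be solved by transfinite recursion. This gives surjectivity.
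\end{proof}

The next statement is our substitute for the small object argument.

\begin{pr}\label{ptel}
Let $V$ be a smashing class, let $\cq$ be a set of small objects with $\cq\perp V[1]$, and let $\mathcal Z$ be any class of objects. Assume that for each $X\in V$ there is a $\cq$-null morphism $g:X\to Y$ with $Y\in V$ and $\co(g)\perp\mathcal Z$.

Then for each $M\in V$ there is a distinguished triangle $M\to B\to E$ such that $B\in V\star V[1]$, $\cq\perp B$, and $E\perp\mathcal Z$.
\end{pr}
\begin{proof}
Choose $\kappa$ such that all elements of $\cq$ are $\kappa$-small. Define recursively
$$X_\gamma=M\oplus\coprod_{\beta<\gamma}Y_\beta\in V\qquad(\gamma\le\kappa),$$
where $g_\beta:X_\beta\to Y_\beta$ is a morphism provided by the assumption. For $\gamma<\kappa$ let $j_\gamma:X_\gamma\to X_\kappa$ and $\iota_\gamma:Y_\gamma\to X_\kappa$ be the inclusions. Put $U=\coprod_{\gamma<\kappa}X_\gamma\in V$, and let $D:U\to X_\kappa$ have components $\iota_\gamma g_\gamma-j_\gamma$. We take $B=\co(D)\in V\star V[1]$.

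Let $x:Q\to X_\kappa$ with $Q\in\cq$. Since $Q$ is $\kappa$-small and $\kappa$ is regular, $x=j_\gamma x'$ for some $\gamma<\kappa$ and $x':Q\to X_\gamma$. As $g_\gamma x'=0$, we obtain $x=(\iota_\gamma g_\gamma-j_\gamma)(-x')$. Thus $\cu(Q,D)$ is surjective. Since $Q\perp U[1]$, it follows that $Q\perp B$.

Let $p:X_\kappa\to\coprod_{\gamma<\kappa}Y_\gamma$ be the projection; its cone is $M[1]$. The octahedron axiom for the composition $pD$ gives a triangle $M\to B\to E$ with $E=\co(pD)$. Now $pD$ has the form considered in Lemma \ref{leklof}, with diagonal entries $g_\gamma$. Hence $E\perp\mathcal Z$.
\end{proof}

In the two remaining lemmas $\RR_n$ and $\LL_n$ come from a set $\cp$. The first of them yields decompositions whose halves overlap in weight zero (similar to the weak weight decompositions of \cite[\S3.1]{bs}).

\begin{lem}\label{lweak}
If $\RR_0$ is preenveloping and closed under countable coproducts then $\obj\cu=\LL_0\star\RR_0$.
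\end{lem}
\begin{proof}
For an object $M$ choose triangles $K\xrightarrow{k}M\to A$ and $K'\xrightarrow{k'}K\to A'$ whose second arrows are $\RR_0$-preenvelopes. A cone of $kk'$ is an extension of $A$ by $A'$, so it lies in $\RR_0$. Therefore $M\to\co(kk')$ factors through $A$, and its composition with $k$ is zero. Thus $k=kk'e$ for some $e:K\to K'$. The endomorphism $\phi=k'e$ of $K$ satisfies
$$k\phi=k,\qquad \cu(\phi,Z)=0\ \text{ for all }Z\in\RR_0.$$

Let $T$ be the homotopy colimit of $K\xrightarrow{\phi}K\xrightarrow{\phi}\cdots$. The corresponding endomorphism $1-\mathrm{shift}$ induces the identity on $\cu(\coprod K,Z)$ for each $Z\in\RR_0$. If $Z\in\RR_1$ then this applies both to $Z$ and to $Z[-1]$; hence $T\perp Z$. So $T\in\LL_0$.

Since $k\phi=k$, the morphism $k$ maps our sequence to the constant sequence $M$. Proposition \ref{pfacts}(2) then gives a triangle $T\to M\to B$ in which $B$ is a cone of an endomorphism of $\coprod_{n\ge0}A$. Thus $B\in\RR_0$.
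\end{proof}

The last lemma combines a tower of the kind used in proofs of Brown representability (cf. \cite{kloc}) with the usual solution set argument.

\begin{lem}\label{lpre}
If $\cu$ is well generated and $\RR_0$ is closed under countable coproducts then $\RR_0$ is preenveloping.
\end{lem}
\begin{proof}
Take $\cg\supset\cup_{i\in\z}\cp[i]$ as in Proposition \ref{pfacts}(3), and fix an object $M$.

Let $f:M\to A$ with $A\in\RR_0$. Put $M_0=M$ and $f_0=f$. Given $f_n:M_n\to A$, let $I_n$ be the set of all $x:G\to M_n$ with $G\in\cg$ and $f_nx=0$. Form a triangle
$$\coprod_{I_n}G\to M_n\xrightarrow{h_n}M_{n+1}$$
and choose $f_{n+1}$ with $f_{n+1}h_n=f_n$. Then $f$ factors through the homotopy colimit $M_\infty$ of this sequence.

We claim that $M_\infty\in\RR_0$. Complete each $f_n$ to a triangle $K_n\xrightarrow{k_n}M_n\to A$. The morphisms $h_nk_n$ are $\cg$-null by construction; hence so is their coproduct. Let $P\in\cp$ and $i<0$. Since $\coprod_nA\in\RR_0$, any morphism $P[i]\to\coprod M_n$ factors through $\coprod k_n$, and is therefore killed by $\coprod h_n$. Thus $1-\mathrm{shift}$ induces the identity on $\cu(P[i],\coprod M_n)$. Applying this to $i$ and $i-1$ we obtain $P[i]\perp M_\infty$, as claimed.

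Now let $f$ and $A$ vary. Up to isomorphism, $M_{n+1}$ is determined by $M_n$ and a subset of the set $\bigsqcup_{G\in\cg}\cu(G,M_n)$. By induction, all the objects $M_n$ lie in one essentially small full subcategory. Hence the objects $M_\infty$ are represented by a set $\mathcal B\subset\RR_0$. Every morphism from $M$ into $\RR_0$ factors through an element of $\mathcal B$. So the canonical morphism $M\to\prod_{B\in\mathcal B,\ M\to B}B$ is an $\RR_0$-preenvelope.
\end{proof}

\subsection{The main theorem}\label{sthm}

\begin{theo}\label{tmain}
Let $\cp$ be a set of objects of a smashing triangulated category $\cu'$. Put $\cu=\langle\cp\rangle\cl$ and form the classes $\RR_n$ and $\LL_n$ in $\cu$.
\begin{enumerate}
\item\label{iwg} Assume that $\cu'$ is well generated. Then $\cp$ generates a smashing weight structure on $\cu$ if and only if $\RR_0$ is smashing. In this case $\cp$ also generates a weight structure on $\cu'$, with the same heart.

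\item\label{igen} Let $\cu'$ be arbitrary, and assume that each element of $\cp$ is small in $\cu$ or belongs to $\RR_0$. Then the following conditions are equivalent.

(a) $\cp$ generates a smashing weight structure on $\cu$.

(b) $\RR_0$ is smashing and preenveloping.

(c) $\RR_0$ is smashing and $\cp[n]\subset\LL_0\star\RR_0$ for all $n>0$.

\item\label{ione} Under the assumptions of assertion \ref{igen}, suppose that $\cp\perp\cp[i]$ for all $i\ge2$. Then these conditions hold if and only if $\RR_0$ is smashing.

\item\label{iheart} Suppose that $\cp$ generates a smashing weight structure $w$ on $\cu$. Choose an object $w_{\ge0}P$ for each $P\in\cp$, and let $\hat\cp$ be the resulting set. Then the heart of $w$ consists of the retracts of coproducts of elements of $\hat\cp$. If for each $P\in\cp$ we have $\cp\perp P[i]$ for $i\gg0$, then $w$ is class-generated by $\hat\cp$.
\end{enumerate}
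\end{theo}
\begin{proof}
We start with assertion \ref{igen}. Condition (a) implies (b) since $M\to w_{\ge0}M$ is an $\RR_0$-preenvelope, and (b) implies (c) by Lemma \ref{lweak}.

Assume (c). By Proposition \ref{pfacts}(1) the class $\LL_0\star\RR_0$ is smashing and extension-closed. It contains all shifts of $\cp$, since $\cp[n]\subset\LL_0$ for $n\le0$. Hence it equals $\obj\cu$, and shifting gives
\begin{equation}\label{eweak}
\obj\cu=\LL_n\star\RR_n\quad\text{for all }n\in\z.
\end{equation}
As $\LL_0$ is extension-closed, it remains to prove that $\RR_0\subset\LL_0\star\RR_1$.

Let $\cq$ be the set of small elements of $\cp$. We verify the assumptions of Proposition \ref{ptel} for $V=\RR_0$ and $\mathcal Z=\RR_2$. Clearly $\cq\perp V[1]$. For $X\in\RR_0$ let $u:S\to X$ be the universal $\cq$-morphism; so $S\in\LL_0$. By (\ref{eweak}) there is a triangle $S'\to S\to S''$ with $S'\in\LL_{-1}$ and $S''\in\RR_{-1}$. Being an extension of $S'[1]$ by $S$, the object $S''$ lies in $\LL_0$. Since $S'\perp X$, the morphism $u$ factors through some morphism $S''\to X$. Complete the latter to a triangle
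$$S''\to X\xrightarrow{g}Y.$$
Then $gu=0$, so $g$ is $\cq$-null. The object $Y$ is an extension of $S''[1]\in\RR_0$ by $X$, so it lies in $\RR_0$. Lastly, $\co(g)\cong S''[1]\perp\RR_2$, as required.

Thus each $M\in\RR_0$ fits into a triangle $E[-1]\to M\to B$ with $E[-1]\in\LL_0$, $B\in\RR_0$, and $\cq\perp B$. Let $T\to B$ be the universal $(\cp\setminus\cq)$-morphism and let $B'$ be its cone. Since $\cp\setminus\cq\subset\RR_0$, we have $T\in\LL_0\cap\RR_0$ and $B'\in\RR_0$. For $P\in\cp$ we have $P\perp T[1]$; hence $\cu(P,B')$ is the cokernel of $\cu(P,T)\to\cu(P,B)$. The target of this homomorphism is zero if $P\in\cq$, and the homomorphism is surjective otherwise. So $B'\in\RR_1$ and $M\in\LL_0\star\LL_0\star\RR_1=\LL_0\star\RR_1$. This proves (a).

\ref{ione}. Here $\cp[n]\subset\RR_0$ for all $n>0$, so the second half of (c) is automatic.

\ref{iwg}. The ``only if'' part holds by definition. Conversely, let $\RR_0$ be smashing. By Proposition \ref{pfacts}(3,4), $\cu$ is well generated and its objects are small. Lemma \ref{lpre} gives condition (b), and hence (a).

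Next, let $\RR'_n$ be the classes of Definition \ref{dlr} formed in $\cu'$, and let $N=(\obj\cu)^\perp\subset\obj\cu'$. Proposition \ref{pfacts}(4) gives $\RR'_n=\RR_n\star N$. Therefore $\LL_0\perp\RR'_1$ and $\obj\cu'=\LL_0\star\RR_1\star N=\LL_0\star\RR'_1$. Localizing subcategories are retraction-closed, so $(\LL_0,\RR'_0)$ is a weight structure on $\cu'$. Its heart is $\LL_0\cap\RR_0$.

\ref{iheart}. The object $w_{\ge0}P$ is an extension of $(w_{\le-1}P)[1]$ by $P$, so it lies in the heart. The heart is smashing and retraction-closed, which gives one inclusion. Conversely, let $M$ be in the heart and let $T\to M$ be the universal $\hat\cp$-morphism. Every morphism from $P\in\cp$ to $M$ factors through $w_{\ge0}P$, and so through $T$. Since $\cp\perp T[1]$, a cone of $T\to M$ lies in $\RR_1$. As $M\perp\RR_1$, the object $M$ is a retract of $T$.

Under the last assumption the elements of $\cp$ are $w$-bounded. By \cite[Corollary 2.3.1(3)]{bs}, a smashing weight structure is class-generated by its heart whenever bounded objects generate $\cu$ as a localizing subcategory. The heart may be replaced by $\hat\cp$ because $[\cup_{i\le0}\hat\cp[i]]\cl$ and $[\cup_{i\ge0}\hat\cp[i]]\cl$ are retraction-closed \cite[Corollary 2.1.3(2)]{bs}.
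\end{proof}

Recall that $w$ is {\it left adjacent} to a $t$-structure if $\cu_{w\ge0}$ is the aisle of the latter.

\begin{coro}\label{cclass}
Let $\cu$ be well generated and $R\subset\obj\cu$. Then $R=\cu_{w\ge0}$ for a smashing weight structure $w$ if and only if $R$ is smashing, $R[1]\subset R$, and $R=\mathcal S^\perp$ for some set $\mathcal S$.

In particular, a $t$-structure on $\cu$ has a left adjacent weight structure if and only if its aisle is the right orthogonal of a set.
\end{coro}
\begin{proof}
Every smashing weight structure on $\cu$ is generated by a set \cite[Proposition 0.3]{bperf}; this gives necessity. Conversely, take $\cp=\mathcal S[1]$. Since $R[1]\subset R$, we have $(\cup_{i<0}\cp[i])^\perp=R$. The intersection of $R$ with $\langle\cp\rangle\cl$ is smashing, so Theorem \ref{tmain}(\ref{iwg}) gives a weight structure on $\cu$ with $\cu_{w\ge0}=R$. For the last statement note that aisles are smashing and stable under $[1]$.
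\end{proof}

\begin{rema}\label{rcomp}
1. If $\cp$ is a class-negative set then $\RR_0$ contains $\cp$ and is smashing (see Theorem \ref{tbs}). So every such set satisfies the hypotheses of Theorem \ref{tmain}(\ref{ione}), without any smallness condition, and one can take $\hat\cp=\cp$.

2. Angeleri H\"ugel, Marks and Vit\'oria \cite[Proposition 3.8]{amv} obtained the sufficiency in Corollary \ref{cclass} for $R=(\cup_{i<0}P[i])^\perp$ under two extra assumptions: $P\in R$, and Brown representability holds for $\cu^{op}$. Our computation of the heart follows the proof of their Lemma 3.7.

3. The proofs of assertions \ref{igen} and \ref{ione} also work in $\cu=\langle\cp\rangle^\al$, with ``$\al$-smashing'' in place of ``smashing'', under the following assumptions. The class $\cp$ consists of $\kappa$-small objects for some $\kappa<\al$, and every $X$ receives a morphism from a coproduct of less than $\al$ elements of $\cp$ through which all morphisms from $\cp$ to $X$ factor. Indeed, this morphism can serve as $u$, and the statements \ref{leklof}--\ref{lweak} involve only coproducts of at most $\kappa$ objects.
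\end{rema}

\section{On $\al$-negative classes}\label{sneg}

Now we return to the full generality of Theorem \ref{tbs}. In \S\ref{stest} we simplify its hypothesis, and in \S\ref{sschulz} we exclude a further simplification.

\subsection{A one-step test}\label{stest}

\begin{theo}\label{ttest}
Let $\al>\aleph_0$, let $\cp$ be a class of objects of an $\al$-smashing category, and let $H$ be the class of coproducts of less than $\al$ elements of $\cp$. Then $\cp$ is $\al$-negative if and only if
\begin{equation}\label{etest}
\cp\perp\coprod_{n\ge1}X_n\quad\text{whenever }X_n\in H[1]\star\dots\star H[n]\text{ for all }n.
\end{equation}
Thus (\ref{etest}) implies all the conclusions of Theorem \ref{tbs}. The smashing version of this statement holds as well.
\end{theo}
\begin{proof}
Necessity is clear. Assume (\ref{etest}) and work in $\cu=\langle\cp\rangle^\al$; the smashing case is identical. Note that $\cap_n\RR_n=\{0\}$.

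Put $B_{m,n}=H[m]\star\dots\star H[n]$, and $B_{m,n}=\{0\}$ if $m>n$. Condition (\ref{etest}) implies that $H\perp H[i]$ for $i>0$. So $H$ is extension-closed, and Proposition \ref{pfacts}(1) shows that $B_{m,n}$ is extension-closed and $\al$-smashing. Clearly $B_{m,n}\subset\LL_n$. Let $E_m$ be the class of coproducts of less than $\al$ elements of $\cup_nB_{m,n}$. Grouping the summands according to $n$ we deduce from (\ref{etest}) that $\cp\perp E_1$. Since $E_m[1]=E_{m+1}\subset E_m$, we get $E_m\subset\RR_m$ for all $m$.

Consider the class
$$N=\bigcap_{n\ge0}B_{1,n}\star\RR_{n+1}\subset\RR_1.$$
It is extension-closed by Proposition \ref{pfacts}(1). It contains $E_1$, since $E_1\subset B_{1,n}\star E_{n+1}$ for every $n$. We will prove that $N\subset E_1\star E_2$. Then $N=E_1\star E_2$ is $\al$-smashing; hence $[\cup_{i>0}\cp[i]]^\al\subset N\subset\RR_1$, as desired.

Let $M\in N$. Choose triangles $X_n\to M\to Z_n$ with $X_n\in B_{1,n}$ and $Z_n\in\RR_{n+1}$. As $X_n\perp Z_{n+1}$, there are morphisms $X_n\to X_{n+1}$ over $M$. Their homotopy colimit $T$ lies in $E_1\star E_2$, and there is a morphism $t:T\to M$ compatible with all $X_n\to M$. It suffices to show that $t$ is invertible.

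Fix $n$, and for $k>n$ let $C_k$ be a cone of $X_n\to X_k$. It is an extension of $X_n[1]$ by $X_k$, so $C_k\in B_{1,k}=B_{1,n}\star B_{n+1,k}$. It is also an extension of $Z_n$ by $Z_k[-1]$, so $C_k\in\RR_{n+1}$. Since $B_{1,n}\perp\RR_{n+1}$, the object $C_k$ is a retract of an element of $B_{n+1,k}$. Thus $\coprod_{k>n}C_k$ is a retract of an element of $E_{n+1}$, and belongs to $\RR_{n+1}$.

Compare the sequence $(X_k)$ with the eventually constant sequence $(X_{\min(k,n)})$. By Proposition \ref{pfacts}(2), a cone of the structure morphism $X_n\to T$ is a cone of an endomorphism of $\coprod_{k>n}C_k$; so it lies in $\RR_{n+1}$. The octahedron axiom for $X_n\to T\to M$ now gives $\co(t)\in\RR_{n+1}$. As $n$ is arbitrary, $\co(t)=0$.
\end{proof}

\begin{rema}
This sharpens \cite[Theorem 2.2.1(6)]{bs}, where one has to test the entire class $[\cup_{i>0}H[i]]^{\aleph_1}$. For sets in smashing categories, closely related homotopy colimit arguments were used to construct $t$-structures by Nicol\'as, Saor\'in and Zvonareva \cite[Theorem 2]{nsz} and by Breaz \cite[Theorem 2.2]{breaz}. Their statements assume orthogonality to a class closed under both extensions and coproducts. Their towers are built from universal $\cp$-morphisms, which need not exist in our setting.
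\end{rema}

\subsection{Coproducts of shifts are not enough}\label{sschulz}

One might hope to test only coproducts of positive shifts of elements of $\cp$. The following example shows that even a larger family of test objects is insufficient.

\begin{pr}\label{pschulz}
There are a ring $\Lambda$ and an object $P$ that generates $D(\Lambda)$ as a localizing subcategory with the following property. If $H$ is the class of coproducts of copies of $P$, then $P\perp\coprod_{n\ge1}X_n$ for all $m_n\ge n$ and $X_n\in H[n]\star\dots\star H[m_n]$; yet $\{P\}$ is not countably negative.
\end{pr}
\begin{proof}
Schulz \cite{schulz} constructed a quasi-Frobenius ring $\Lambda$ and a finitely generated non-projective module $N$ with $\operatorname{Ext}^i(N,N)=0$ for all $i>0$. Take $P=\Lambda\oplus N$. The functors $\operatorname{Ext}^i(N,-)$ respect direct sums and $\Lambda$ is injective; so $P\perp H[i]$ for $i>0$. The homology of $X_n$ lies in degrees at least $n$. Hence $\coprod X_n\cong\prod X_n$, and $P$ is orthogonal to this object.

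Let $\Omega N$ be the kernel of a surjection onto $N$ from a finitely generated free module. It is the homotopy colimit of the stupid truncations of its resolution by finitely generated free modules. So $\Omega N[1]$ lies in the retraction-closed class $[\cup_{i>0}P[i]]^{\aleph_1}$. However, $\operatorname{Ext}^1(N,\Omega N)\ne0$ since $N$ is not projective.
\end{proof}

\section{Counterexamples and supplements}\label{ssuppl}

In \S\ref{sex} we show that the results above fail if their hypotheses are dropped. In \S\ref{snon} we apply Proposition \ref{ptel} to weight structures that need not be smashing.

\subsection{Objects that generate no weight structure}\label{sex}

Let $\mathcal D$ be the derived $\infty$-category of $\Lambda=\z$ or $\Lambda=\q$, and let $G$ be any exact endofunctor of $\mathcal D$. We use the lax equalizer of $\operatorname{id}$ and $G$; see \cite[Definition II.1.4, Proposition II.1.5]{ns}. This is a stable $\infty$-category whose objects are pairs $(X,a:X\to GX)$, and the forgetful functor to $\mathcal D$ is exact. The mapping spectrum from $(X,a)$ to $(Y,b)$ is the fibre of
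$$\operatorname{map}(X,Y)\to\operatorname{map}(X,GY),\qquad f\mapsto bf-G(f)a.$$
This formula shows that the category is locally small. It also shows that $\coprod X_i$, with the evident structure morphism, is a coproduct of the objects $(X_i,a_i)$.

Put $P=(\Lambda,0)$ and $\cp=\{P\}$, and let $\cu=\langle\cp\rangle\cl$ in the homotopy category. The mapping spectrum from $P$ to $(X,a)$ is the fibre of $a$. So for an object of $\cu$ we have
\begin{equation}\label{er}
(X,a)\in\RR_0\iff H_0(a)\text{ is surjective and }H_i(a)\text{ is bijective for all }i<0.
\end{equation}
Below ${}^\vee$ denotes the $\q$-linear dual. Recall that $\dim W^{\vee\vee}>\dim W$ if $W$ is infinite-dimensional.

Our first example shows that well generation cannot be dropped from Theorem \ref{tmain}(\ref{iwg}), nor smallness from Theorem \ref{tmain}(\ref{ione}).

\begin{pr}\label{pex1}
There is a smashing category $\cu=\langle\{P\}\rangle\cl$ in which $\RR_0$ is smashing and $P\perp[\cup_{i\ge2}P[i]]\cl$, but $P$ generates no weight structure.
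\end{pr}
\begin{proof}
Take $\Lambda=\z$ and $GX=(\bigoplus_{n\ge0}X\otimes\q)^{\vee\vee}$. If $H_i(X)$ is torsion then $H_i(GX)=0$. Otherwise $H_i(GX)$ has greater rank than $H_i(X)$, and $H_i(a)$ cannot be surjective. By (\ref{er}), $\RR_0$ consists of those $(X,a)$ for which $H_0(X)$ is torsion and $H_i(X)=0$ for $i<0$. This class is smashing and contains $P[1]$. Hence $[\cup_{i\ge2}P[i]]\cl\subset\RR_1$.

If $P$ generated a weight structure, it would have an $\RR_0$-preenvelope $P\to(X,a)$. The image of $1\in\z$ in $H_0(X)$ has some finite order $r$. For $m>r$ the morphism $P\to\co(m\cdot\operatorname{id}_P)$ has its target in $\RR_0$ and sends $1$ to an element of order $m$. So it does not factor through $(X,a)$, a contradiction.
\end{proof}

The second example shows that replacing class-negativity in Theorem \ref{tbs} by the negativity of the class of coproducts destroys even the existence of a weight structure.

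\begin{pr}\label{pex2}
There is a smashing category $\cu=\langle\{P\}\rangle\cl$ such that $P\perp(\coprod_IP)[i]$ for all sets $I$ and all $i\ne0$, but no weight structure on $\cu$ has $P$ in its heart.
\end{pr}
\begin{proof}
Take $\Lambda=\q$ and $GX=\co(\bigoplus_{n\in\z}X[n]\to\prod_{n\in\z}X[n])^{\vee\vee}$. Each $H_i(GX)$ is isomorphic to $W^{\vee\vee}$, where $W=\prod_nH_n(X)/\bigoplus_nH_n(X)$. Thus $G$ kills complexes with bounded homology, which gives the stated orthogonality.

Suppose that $(X,a)\in\RR_0$ and that $X$ has unbounded homology. Then $W$ is infinite-dimensional, and $H_i(X)\cong W^{\vee\vee}$ for all $i<0$ by (\ref{er}). The diagonal embeds $W^{\vee\vee}$ into $W$, which is impossible. So all elements of $\RR_0$ have bounded homology.

Now let $P$ lie in the heart of a weight structure $w$; then $\cu_{w\ge0}\subset\RR_0$. Put $M=\coprod_{n\ge0}P[n]$. Each projection $M\to P[n]$ factors through $w_{\ge0}M$ and is non-zero on $H_n$. Hence $w_{\ge0}M\in\RR_0$ has unbounded homology, a contradiction.
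\end{proof}

\subsection{Some weight structures that need not be smashing}\label{snon}

\begin{pr}\label{ptwo}
Let $v$ be a smashing weight structure on a smashing category $\cu$, and let $\cq\subset\cu_{v\le0}$ be any set of small objects. Then $\cp=\cq\cup\cu_{v\le-1}$ generates a weight structure $w$, and $\cu_{w\ge1}=\cu_{v\ge0}\cap\cq^\perp$.
\end{pr}
\begin{proof}
Put $V=\cu_{v\ge0}$. Then $\cq\perp V[1]$ and $\RR_1=V\cap\cq^\perp$. For $X\in V$ the universal $\cq$-morphism $S\to X$ factors through $S''=v_{\ge-1}S$. The object $S''$ is an extension of $(v_{\le-2}S)[1]\in\cp$ by $S$, so it lies in $\LL_0$. In the triangle $S''\to X\xrightarrow{g}Y$ the morphism $g$ is $\cq$-null, $Y\in V$, and $\co(g)\perp\RR_2$. Proposition \ref{ptel} therefore gives $V\subset\LL_0\star\RR_1$. Thus $\obj\cu=\cu_{v\le-1}\star V\subset\LL_0\star\RR_1$.
\end{proof}

\begin{rema}
1. For instance, let $v$ be generated by $\z$ in $D(\z)$ and let $\cq=\{\q[-1]\}$. Then $\cu_{w\ge1}$ consists of the complexes with no negative homology whose $H_0$ is a cotorsion group. So $w$ is not smashing.

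2. We have not proved that an arbitrary set of objects of a well generated category generates a weight structure. Our proof uses closure under coproducts both to construct preenvelopes and to ensure that $\cq\perp U[1]$ in Proposition \ref{ptel}, and we do not know how to avoid this without an enhancement.
\end{rema}

\begin{thebibliography}{99}
\bibitem{amv} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria, Partial silting objects and smashing subcategories, Math. Z. 296 (2020); arXiv:1902.05817.
\bibitem{bbd} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).
\bibitem{bperf} M.V. Bondarko, On perfectly generated weight structures and adjacent $t$-structures, Math. Z. 300 (2022); arXiv:1909.12819.
\bibitem{bs} M.V. Bondarko, V.A. Sosnilo, On purely generated $\al$-smashing weight structures and weight-exact localizations, J. Algebra 535 (2019).
\bibitem{breaz} S. Breaz, On a characterization of (co)silting objects, arXiv:2303.06843.
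\bibitem{et} P. Eklof, J. Trlifaj, How to make Ext vanish, Bull. London Math. Soc. 33 (2001).
\bibitem{kwg} H. Krause, On Neeman's well generated triangulated categories, Doc. Math. 6 (2001).
\bibitem{kloc} H. Krause, Localization theory for triangulated categories, in: Triangulated categories, London Math. Soc. Lecture Note Ser. 375, 2010.
\bibitem{nbook} A. Neeman, Triangulated categories, Ann. of Math. Studies 148, 2001.
\bibitem{nt} A. Neeman, The $t$-structures generated by objects, Trans. Amer. Math. Soc. 374 (2021); arXiv:1808.05267.
\bibitem{nsz} P. Nicol\'as, M. Saor\'in, A. Zvonareva, Silting theory in triangulated categories with coproducts, J. Pure Appl. Algebra 223 (2019); arXiv:1512.04700.
\bibitem{np} T. Nikolaus, P. P\"utzst\"uck, Unbounded weight structures: (re)construction and completion, arXiv:2605.00783.
\bibitem{ns} T. Nikolaus, P. Scholze, On topological cyclic homology, Acta Math. 221 (2018).
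\bibitem{pauk} D. Pauksztello, A note on compactly generated co-$t$-structures, Comm. Algebra 40 (2012); arXiv:1006.5347.
\bibitem{schulz} R. Schulz, A non-projective module without self-extensions, Arch. Math. 62 (1994).
\end{thebibliography}

\end{document}
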